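\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Doubly nonlinear equations without a potential]{Doubly nonlinear monotone equations without a potential: existence in the plane and counterexamples in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the doubly nonlinear equations $\frac{d}{dt}A(u)+B(u)\ni f$ and $A(\dot x)+B(x)\ni f$ in $\R^n$, where $A$ and $B$ are maximal monotone, $A$ is onto and $B$ is everywhere defined. Neither operator is assumed to be a subdifferential. We prove that the Cauchy problem is always locally solvable if and only if $n\le 2$. In dimension three, existence fails even for $f=0$. The planar argument also applies to parabolic systems with two components. Finally, we show that K\=omura's existence theorem fails for the duality map of every smooth, strongly convex, non-Euclidean norm of revolution in dimension at least five.
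\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper is concerned with evolution equations driven by two maximal monotone operators. Their existence theory assumes that one of the operators derives from a potential. We determine exactly the dimensions in which this assumption can be removed.

\subsection*{General introduction}
If $B$ is a maximal monotone operator on a Hilbert space, then $\dot x+B(x)\ni 0$ can be solved from every point of the domain of $B$. This is K\=omura's theorem \cite{komura,brezis}, and it requires neither continuity of $B$ nor a variational structure. Models of phase change, filtration, plasticity or hysteresis contain a second monotone nonlinearity. They take one of the forms
\begin{equation}\tag{I}\label{DS}
\frac{d}{dt}A(u)+B(u)\ni f,
\end{equation}
\begin{equation}\tag{II}\label{CV}
A(\dot x)+B(x)\ni f.
\end{equation}
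The basic existence results for \eqref{DS} are due to Grange and Mignot \cite{GM}, DiBenedetto and Showalter \cite{DS}, and Alt and Luckhaus \cite{AL}. In these works $A$ is the subdifferential of a convex function. The basic results for \eqref{CV} are due to Colli and Visintin \cite{CV} and Colli \cite{colli}. There, either $B$ is a subdifferential, or $A$ is one and $B$ is subject to further restrictions, typically Lipschitz continuity and strong monotonicity.

The theory of \eqref{CV} now covers non-convex energies \cite{MRS,PRS}, general growth conditions \cite{AS}, stability with respect to a general monotone $A$ \cite{RRS}, and non-monotone perturbations of compact type \cite{akagi}. In all these extensions, the leading part of $B$ still derives from an energy.

\subsection*{The role of the potential}
Up to the forcing term, both equations read
\[
\dot x\in -P(Q(x)),
\]
with $P$ and $Q$ maximal monotone. We have $Q=A^{-1}$ for \eqref{DS} and $Q=B$ for \eqref{CV}. The composition $P\circ Q$ is not monotone and its values are not convex. To pass to the limit in an approximation by Minty's method, one has to identify the limit of the power $\langle Q(x_k),\dot x_k\rangle$, a product of two weakly convergent sequences. When $Q=\partial\Psi$, the chain rule does this, because the power is the derivative of $\Psi(x_k)$.

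In infinite dimension, some structure is needed for a simpler reason. The equation $e^{-i\pi/3}\partial_t x-e^{i\pi/3}\Delta x=0$ involves two linear monotone operators and is backward parabolic. This obstruction disappears in $\R^n$, where local bounds and compactness of the trajectories come for free. It also disappears when $P$ is a gradient. Two questions therefore remain.
\begin{enumerate}
\item In $\R^n$, is there a local solution for every pair of everywhere defined maximal monotone operators $P$ and $Q$?
\item Is it enough that $P$, instead of $Q$, be the gradient of a convex function? In particular, does K\=omura's theorem hold for $J(\dot x)+B(x)\ni0$, where $J$ is the duality map of a smooth norm?
\end{enumerate}
The last equation is also the continuous time version of the anisotropic proximal point algorithm \cite{LP}. Apart from the variational case, existence in $\R^n$ is classical when $Q$ is continuous or $P$ is affine, since $P\circ Q$ is then upper semicontinuous with convex values \cite{filippov}. To our knowledge, neither question has been answered in any dimension $n\geq2$.

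\subsection*{Main results of the paper}
The answer to the first question is positive if and only if $n\le2$. Existence in the plane is Theorem \ref{thm:plane}. It rests on Proposition \ref{prop:power}, which states that the power of a planar monotone operator is weakly continuous although there is no potential. The same fact gives existence for a class of parabolic systems with two components, in Theorem \ref{thm:pde}. Theorem \ref{thm:auto} provides an autonomous equation in $\R^3$ without any local solution.

The answer to the second question is negative. In Theorem \ref{thm:forced}, which is set in $\R^3$, the operator $P$ is a smooth gradient arbitrarily close to the identity, and the forcing term is H\"older continuous of every order less than one. Theorem \ref{thm:norm} needs no forcing term. It states that, among smooth and strongly convex norms of revolution in dimension $n\geq5$, K\=omura's theorem holds only for those which come from a scalar product.

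In all the counterexamples, both operators are everywhere defined, strongly monotone and of linear growth. The failure is thus unrelated to coercivity, growth or compactness assumptions.

\subsection*{Structure of the paper}
Section \ref{sec:notation} collects notation and standard facts. Section \ref{sec:model} puts the two equations in a common form. The planar results are proved in Section \ref{sec:plane}. Section \ref{sec:family} builds the operators used in all the counterexamples, which are given in Sections \ref{sec:three} and \ref{sec:norms}. Section \ref{sec:conclusion} lists what we leave open.

\section{Notation and facts on monotone operators}\label{sec:notation}

\begin{itemize}
\item The Euclidean scalar product and norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$. The closed ball of center $x$ and radius $r$ is $D(x,r)$.
\item We identify $\R^2$ with $\C$, so that $\langle a,b\rangle=\re(a\bar b)$.
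\item An operator $Q$ is a set-valued map on $\R^n$, and $\dom Q=\{x: Q(x)\neq\emptyset\}$. It is $\alpha$-monotone if $\langle u-u',x-x'\rangle\geq\alpha|x-x'|^2$ whenever $u\in Q(x)$ and $u'\in Q(x')$. It is monotone if this holds with $\alpha=0$, and strongly monotone if it holds with some $\alpha>0$.
\item An operator has linear growth if $|u|\le C(1+|x|)$ for all $u\in Q(x)$.
\item We call an operator \emph{tame} if it is maximal monotone, everywhere defined, strongly monotone and of linear growth. The inverse of a tame operator is a Lipschitz map defined on $\R^n$.
\end{itemize}

\subsection{Classical properties}
The following facts can be found in \cite[Chapter II]{brezis} and \cite{AA}. A monotone operator $Q$ is maximal if and only if $Id+Q$ is onto, which is Minty's theorem \cite{minty}. A maximal monotone operator has a closed graph and convex values, and it is locally bounded in the interior of its domain. Hence, for every interior point $x$ and every $\eps>0$, there is $r>0$ such that
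\begin{equation}\label{usc}
Q(D(x,r))\subset Q(x)+D(0,\eps).
\end{equation}
The element $Q^0(x)$ of least norm in $Q(x)$ is a Borel function of $x$.

\subsection{Regularization}
Let $\psi_k$ be a smooth probability density supported in $D(0,1/k)$. We write $Q_k=\psi_k\star Q^0$, and we use the same notation for other maximal monotone operators. On a closed ball interior to $\dom Q$, and for $k$ large, $Q_k$ is well defined, smooth and monotone. If $b\in Q(a)$, averaging the inequality $\langle Q^0(x-z)-b,x-z-a\rangle\geq0$ in $z$ gives
\begin{equation}\label{almost}
\langle Q_k(x)-b,x-a\rangle\geq-\frac1k\sup_{D(x,1/k)}|Q^0-b|.
\end{equation}

\section{Main equation and preliminaries}\label{sec:model}

\subsection{A common form for the two equations}
Let $P$ and $Q$ be maximal monotone operators on $\R^n$ and let $g,h:[0,T]\to\R^n$. We consider
\begin{equation}\label{main}
\dot x\in g(t)-P\big(Q(x)-h(t)\big),\qquad x(0)=x_0.
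\end{equation}

\begin{Def}
An absolutely continuous curve $x:[0,T]\to\R^n$ is a solution of \eqref{main} if $x(0)=x_0$ and there is a measurable $u$ such that, for almost every $t$,
\[
u(t)\in Q(x(t)),\qquad g(t)-\dot x(t)\in P(u(t)-h(t)).
\]
A local solution is a solution on $[0,T_0]$ for some $T_0>0$.
\end{Def}

Equation \eqref{DS}, with the initial value of $x\in A(u)$ prescribed, corresponds to
\[
Q=A^{-1},\qquad P=B,\qquad (g,h)=(f,0).
\]
Equation \eqref{CV} corresponds to
\[
Q=B,\qquad P(\xi)=-A^{-1}(-\xi),\qquad (g,h)=(0,f).
\]
In both cases, $P$ and $Q$ are everywhere defined exactly when $A$ is onto and $B$ is everywhere defined.

\subsection{The power of a monotone operator along a curve}
The next lemma is valid in every dimension.

\begin{Lemma}\label{lem:power}
Let $Q$ be maximal monotone and let $x$ be an absolutely continuous curve from $[0,T]$ to the interior of $\dom Q$. For almost every $t$, the function $b\mapsto\langle b,\dot x(t)\rangle$ is constant on $Q(x(t))$.
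\end{Lemma}

\begin{proof}
The function $u=Q^0(x)$ is bounded and measurable. Let $t\in(0,T)$ be a Lebesgue point of $u$ at which $x$ is differentiable, and let $b\in Q(x(t))$. For all $t'$,
\[
\langle u(t')-b,x(t')-x(t)\rangle\geq0.
\]
We divide by $t'-t$, average over $t'\in(t,t+\tau)$ and let $\tau\to0$. This gives $\langle u(t)-b,\dot x(t)\rangle\geq0$. Averaging over $(t-\tau,t)$ gives the opposite inequality.
\end{proof}

We denote this constant by $\langle Q(x),\dot x\rangle(t)$ and call it the power of $Q$ along $x$.

\section{Existence in the plane}\label{sec:plane}

\subsection{Weak continuity of the power}
In the plane, the Jacobian of a monotone map controls its curl. The integral bound on the Jacobian that we use is classical, see \cite{AA}.

\begin{Lemma}\label{lem:curl}
If $Q$ is maximal monotone on $\R^2$, then the distribution $\curl Q^0$ is locally square integrable in the interior of $\dom Q$.
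\end{Lemma}

\begin{proof}
Let $D$ be a closed disc interior to $\dom Q$ and let $L$ bound $Q$ near $D$. The symmetric part $S_k$ of $\nabla Q_k$ is non-negative. Thus, for $\eps>0$,
\[
\det(\nabla Q_k+\eps Id)=\det(S_k+\eps Id)+\tfrac14(\curl Q_k)^2\geq\tfrac14(\curl Q_k)^2.
\]
The map $Q_k+\eps Id$ is injective on $D$, so the integral of its Jacobian is the area of its image. Letting $\eps\to0$, we find $\int_D(\curl Q_k)^2\le4\pi L^2$. The claim follows as $k\to\infty$.
\end{proof}

We combine this with the isoperimetric inequality of Banchoff and Pohl \cite{BP}. It states that the winding number $w_\Gamma$ of a smooth closed plane curve $\Gamma$ satisfies $4\pi\int w_\Gamma^2\le\mathrm{length}(\Gamma)^2$. If $\Gamma$ lies in a disc $D$, then $w_\Gamma$ vanishes outside $D$. For a smooth field $V$, Green's formula then gives
\begin{equation}\label{iso}
\left|\oint_\Gamma \langle V,dx\rangle\right|=\left|\int_Dw_\Gamma\curl V\right|\le\frac{\mathrm{length}(\Gamma)}{2\sqrt\pi}\,\|\curl V\|_{L^2(D)}.
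\end{equation}
By approximation in $W^{1,1}$, the resulting bound holds for every absolutely continuous closed curve in $D$.

\begin{Prop}\label{prop:power}
Let $Q$ be maximal monotone on $\R^2$. Let $x_k:[0,T]\to\R^2$ be absolutely continuous curves which converge uniformly to a curve $x$ lying in the interior of $\dom Q$. If $(\dot x_k)$ is uniformly integrable, then
\[
\langle Q_k(x_k),\dot x_k\rangle\rightharpoonup\langle Q(x),\dot x\rangle\quad\text{weakly in }L^1(0,T).
\]
\end{Prop}

\begin{proof}
The curve $x$ is absolutely continuous, and $Q_k(x_k)$ is uniformly bounded for large $k$. By the Dunford--Pettis theorem, it is enough to consider a subsequence along which $\langle Q_k(x_k),\dot x_k\rangle\rightharpoonup\omega$ and $|\dot x_k|\rightharpoonup G$ in $L^1$, and to identify $\omega$.

Let $t\in(0,T)$ be a Lebesgue point of $\omega$ and $G$ at which $x$ is differentiable, and let $\eps>0$. By \eqref{usc} and Lemma \ref{lem:curl}, there is $r>0$ such that
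\[
Q(D(x(t),2r))\subset K_\eps:=Q(x(t))+D(0,\eps),\qquad \|\curl Q^0\|_{L^2(D(x(t),2r))}\le\eps.
\]
The set $K_\eps$ is compact and convex. So, on $D(x(t),r)$ and for large $k$, the field $Q_k$ takes its values in $K_\eps$ and its curl has $L^2$ norm at most $\eps$.

For $\tau$ small and $k$ large, the arc $x_k([t,t+\tau])$ lies in $D(x(t),r)$. We close it with its chord and apply \eqref{iso}. If $b_k\in K_\eps$ denotes the mean of $Q_k$ on the chord, we obtain
\[
\left|\int_t^{t+\tau}\langle Q_k(x_k),\dot x_k\rangle-\langle b_k,x_k(t+\tau)-x_k(t)\rangle\right|\le\eps\int_t^{t+\tau}|\dot x_k|.
\]
We let $k\to\infty$, divide by $\tau$ and let $\tau\to0$. By compactness, there is $b^\eps\in K_\eps$ such that $|\omega(t)-\langle b^\eps,\dot x(t)\rangle|\le\eps G(t)$. Letting $\eps\to0$, we find $b\in Q(x(t))$ with $\omega(t)=\langle b,\dot x(t)\rangle$. Lemma \ref{lem:power} ends the proof.
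\end{proof}

\subsection{The existence theorem}

\begin{Theorem}\label{thm:plane}
Let $n\le2$ and let $P,Q$ be maximal monotone on $\R^n$, with $P$ everywhere defined.
\begin{enumerate}
\item[(i)] If $x_0$ is interior to $\dom Q$, $g\in L^1(0,T)$ and $h\in L^\infty(0,T)$, then \eqref{main} has a local solution.
\item[(ii)] If $Q$ is everywhere defined, $P$ and $Q$ have linear growth and $g,h\in L^1(0,T)$, then \eqref{main} has a solution on $[0,T]$ for every $x_0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Adding a decoupled coordinate if necessary, we take $n=2$. By Carath\'eodory's theorem, we can solve
\[
\dot x_k=g-v_k,\qquad v_k=P_k(u_k-h),\qquad u_k=Q_k(x_k),\qquad x_k(0)=x_0.
\]
In case (i), $P$ and $Q$ are locally bounded. So there is $T_0>0$ such that, for large $k$, the curves $x_k$ stay in a fixed closed ball interior to $\dom Q$ up to time $T_0$. In case (ii), Gronwall's lemma gives the same with $T_0=T$. In both cases $u_k$ is uniformly bounded and $|\dot x_k|$ is dominated by a fixed integrable function. Along a subsequence, $x_k\to x$ uniformly, $u_k\rightharpoonup u$ weakly-$*$ in $L^\infty$, and $v_k\rightharpoonup v=g-\dot x$ weakly in $L^1$.

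By \eqref{almost}, for each $(a,b)$ in the graph of $Q$ we have $\langle u-b,x-a\rangle\geq0$ almost everywhere. Using a countable dense subset of the graph and maximality, we get $u\in Q(x)$ almost everywhere. Proposition \ref{prop:power} now gives
\[
\langle u_k,v_k\rangle=\langle u_k,g\rangle-\langle u_k,\dot x_k\rangle\rightharpoonup\langle u,v\rangle\quad\text{in }L^1.
\]
Let $b\in P(a)$ and let $S\subset(0,T_0)$ be a measurable set on which $h$ is bounded. Applying \eqref{almost} to $P$, we find
\[
\int_S\langle v-b,u-h-a\rangle=\lim_{k\to\infty}\int_S\langle v_k-b,u_k-h-a\rangle\geq0.
\]
As before, this implies $v\in P(u-h)$ almost everywhere.
\end{proof}

\subsection{Parabolic systems with two components}
Proposition \ref{prop:power} can also be applied at each point of a spatial domain, whose dimension plays no role.

\begin{Theorem}\label{thm:pde}
Let $\Omega\subset\R^N$ be bounded and open. Let $A$ and $Q$ be everywhere defined maximal monotone operators on $\R^2$ with linear growth, and assume that $\langle w,v\rangle\geq C^{-1}|v|^2-C$ for $w\in A(v)$. For all $f\in L^2((0,T)\times\Omega;\R^2)$ and $x_0\in H^1_0(\Omega;\R^2)$, there is $x\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1_0)$ with $\Delta x\in L^2((0,T)\times\Omega)$, $x(0)=x_0$ and
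\[
A(\partial_tx)-\Delta x+Q(x)\ni f\quad\text{almost everywhere.}
\]
\end{Theorem}

\begin{proof}
Let $\Pi_k$ be the $L^2$ projection on the span of the first $k$ Dirichlet eigenfunctions. In this space we solve
\[
\tfrac1k\partial_tx_k+\Pi_kA_k(\partial_tx_k)-\Delta x_k+\Pi_kQ_k(x_k)=\Pi_kf,\qquad x_k(0)=\Pi_kx_0.
\]
This is an ordinary differential equation, because the map acting on $\partial_tx_k$ is continuous and strongly monotone. The growth and coercivity bounds hold for $A_k$ and $Q_k$ uniformly in $k$. Testing with $\partial_tx_k$ therefore bounds $x_k$ in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1_0)$. Along a subsequence, $x_k\to x$ strongly in $L^2((0,T)\times\Omega)$, while $A_k(\partial_tx_k)\rightharpoonup w$ and $Q_k(x_k)\rightharpoonup u$ weakly. Then $w-\Delta x+u=f$, and $u\in Q(x)$ by \eqref{almost}.

The inequality $\|\gamma\|_\infty^2\le C\|\gamma\|_{L^2}\|\gamma\|_{H^1}$ on $(0,T)$ shows that $x_k\to x$ in $L^2(\Omega;\mathcal C([0,T]))$. After a further extraction, $x_k(\cdot,z)\to x(\cdot,z)$ uniformly for almost every $z$, and $\sup_t|x_k(t,z)|\le X(z)$ with $X\in L^2(\Omega)$. Define functions of $z$ by
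\[
W_k=\int_0^T\langle Q_k(x_k),\partial_tx_k\rangle dt,\quad W=\int_0^T\langle u,\partial_tx\rangle dt,\quad N_k=\|\partial_tx_k\|_{L^2(0,T)}.
\]
For each $R$, Proposition \ref{prop:power} gives $\mathbf 1_{\{N_k\le R\}}(W_k-W)\to0$ almost everywhere. Since $N_k$ is bounded in $L^2(\Omega)$, it follows that $W_k\to W$ in measure. The bound $|W_k|\le C(1+X)N_k$ gives uniform integrability, so $W_k\to W$ in $L^1(\Omega)$. The energy identity of the approximate problem now yields
\begin{align*}
\limsup_{k\to\infty}\iint\langle A_k(\partial_tx_k),\partial_tx_k\rangle&\le\iint\langle f-u,\partial_tx\rangle+\tfrac12\|\nabla x_0\|_{L^2}^2-\tfrac12\|\nabla x(T)\|_{L^2}^2\\
&=\iint\langle w,\partial_tx\rangle.
\end{align*}
With \eqref{almost}, we get $\iint\langle w-b,\partial_tx-a\rangle\geq0$ for all $a,b\in L^2$ such that $b\in A(a)$. The choice $a=(Id+A)^{-1}(\partial_tx+w)$, $b=\partial_tx+w-a$ shows that $w\in A(\partial_tx)$.
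\end{proof}

\section{A family of monotone operators}\label{sec:family}

From now on we write $x=(y,\zeta)\in\C\times\R^d$. Our operators are modelled on the subdifferential of $\kappa|y|$, which takes a whole disc of values on the axis $\{y=0\}$. Over some regions of $\zeta$, which we call cells, we spread these values on a thin tube around the axis and we let them rotate.

\subsection{Definition of the operators}

\begin{Def}
A triple $(\nu,m,c)$ of bounded Lipschitz functions on $\R^d$, with values in $[0,\infty)$, $\R$ and $\C$ respectively, is admissible if
\begin{equation}\label{adm}
|\nabla\nu|\le\tfrac14,\qquad|\nabla m|+|\nabla c|\le\tfrac12\nu\qquad\text{almost everywhere.}
\end{equation}
We then write $M=\nu^2+im$.
\end{Def}

Fix $\kappa\in(0,1]$. Given $(y,\zeta)$, we consider the points $p\in\C$ such that, for some $\lambda\geq0$,
\begin{equation}\label{rel}
|p|\le\kappa,\qquad y-c(\zeta)=(M(\zeta)+\lambda)p,\qquad\lambda(\kappa-|p|)=0.
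\end{equation}
Since $\re M\geq0$, the function $\lambda\mapsto|M+\lambda|$ is increasing on $[0,\infty)$. Hence, when $M(\zeta)\neq0$,
\begin{equation}\label{core}
|p|=\min\left(\kappa,\frac{|y-c|}{|M|}\right),\qquad\text{and }\lambda=0\text{ if }|y-c|\le\kappa|M|.
\end{equation}
When $M(\zeta)=c(\zeta)=0$, we have instead
\begin{equation}\label{axis}
y=\lambda p,\qquad\langle y,p\rangle=\kappa|y|.
\end{equation}

\begin{Lemma}\label{lem:Q}
Let $(\nu,m,c)$ be admissible and let $E:\R^d\to\R^d$ be Lipschitz and $\frac12$-monotone. Then the operator
\begin{equation}\label{defQ}
Q(y,\zeta)=\{(y+p,E(\zeta)):p\text{ satisfies \eqref{rel}}\}
\end{equation}
is tame.
\end{Lemma}

\begin{proof}
Let $D=D(0,\kappa)\subset\C$ and $Y(p,\zeta)=M(\zeta)p+c(\zeta)$. Relation \eqref{rel} means that $p\in D$ and that $y-Y(p,\zeta)$ lies in the normal cone to $D$ at $p$. By \eqref{adm}, $|\nabla_\zeta Y|\le\nu$ almost everywhere on $D\times\R^d$. So, for every direction $(\hat p,\hat\zeta)$,
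\[
\langle\nabla Y(\hat p,\hat\zeta),\hat p\rangle+\tfrac14|\hat\zeta|^2\geq\nu^2|\hat p|^2-\nu|\hat p||\hat\zeta|+\tfrac14|\hat\zeta|^2\geq0.
\]
The Lipschitz map $(p,\zeta)\mapsto(Y(p,\zeta),\zeta/4)$ is therefore monotone on $D\times\R^d$. The normal cone is monotone as well. Hence two solutions of \eqref{rel} satisfy
\[
\langle y-y',p-p'\rangle\geq\langle Y(p,\zeta)-Y(p',\zeta'),p-p'\rangle\geq-\tfrac14|\zeta-\zeta'|^2,
\]
and $Q$ is $\frac14$-monotone. It clearly has linear growth.

Let $\Pi$ be the projection on $D$. For any continuous $Z:D\to\C$, Brouwer's theorem gives a fixed point of $p\mapsto\Pi(p+Z(p))$, that is, a point $p$ at which $Z(p)$ is in the normal cone. Taking $Z(p)=y-Y(p,\zeta)$ shows that $Q$ is everywhere defined. Finally, let $(y_1,\zeta_1)$ be given. We solve $\zeta+E(\zeta)=\zeta_1$, take $Z(p)=\frac12(y_1-p)-Y(p,\zeta)$ and set $y=\frac12(y_1-p)$. Then $(y_1,\zeta_1)\in(Id+Q)(y,\zeta)$, so $Q$ is maximal.
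\end{proof}

\subsection{Construction of cells}

\begin{Lemma}\label{lem:cell}
Let $K$ be a compact subset of an open set $U\subset\R^d$, and let $\mu:U\to\R$ be smooth. Let $\chi\in\mathcal C_c^\infty(U;[0,1])$ be equal to $1$ near $K$. In each of the following cases, for all small $\delta>0$, there is an admissible triple with compact support in $U$ and with the stated property. It tends to $0$ uniformly as $\delta\to0$.
\begin{enumerate}
\item[(i)] Given a smooth $b:U\to\R$, we have $M=\delta\chi^2(1+i\mu)$ and $c=\delta\chi^2b$.
\item[(ii)] Given $b\in\C$ and a smooth $\vartheta:U\to\R$ with $|\nabla\mu|+|b||\nabla\vartheta|\le1$, we have $M=4\delta^2+i\delta\mu$ and $c=b\delta^2e^{i\vartheta/\delta}$ on $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), take $\nu=\sqrt\delta\chi$, $m=\delta\chi^2\mu$ and $c=\delta\chi^2b$. Then $|\nabla m|+|\nabla c|\le C\delta\chi$, so \eqref{adm} holds for small $\delta$.

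For (ii), let $C$ bound $|\mu|+|b|$ on the support of $\chi$, and take
\[
\nu=2\delta(\chi+C|\nabla\chi|),\qquad m=\delta\chi\mu,\qquad c=b\delta^2\chi e^{i\vartheta/\delta}.
\]
For $\delta\le1$ we have $|\nabla m|+|\nabla c|\le\delta\chi+C\delta|\nabla\chi|=\nu/2$. The Lipschitz constant of $\nu$ is $O(\delta)$.
\end{proof}

\begin{Rem}\label{rem:glue}
Countably many admissible triples with disjoint supports and summable uniform norms have an admissible sum. Indeed the partial sums satisfy \eqref{adm}, and these convex constraints pass to the uniform limit. Whenever we add cells below, their parameters $\delta$ are taken small enough for Lemma \ref{lem:cell} and this remark to apply.
\end{Rem}

\subsection{A resonance estimate}
The following lemma expresses that an oscillator driven at its own frequency cannot stay at rest, whatever its initial state.

\begin{Lemma}\label{lem:res}
Let $I$ be a compact interval, let $\Lambda,r>0$, and let $\eta:I\to\C$ be absolutely continuous. If $|\dot\eta-\Lambda|\le\Lambda/2$ almost everywhere on $\{|\eta|<r\}$, then
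\[
\int_I\min(|\eta|,r)^2\geq\frac{|I|}{48}\min\left(\Lambda|I|,\frac r6\right)^2.
\]
\end{Lemma}

\begin{proof}
Cut $I$ into the least number of equal intervals whose length $\ell$ is at most $r/(3\Lambda)$. Then $\Lambda\ell\geq\min(\Lambda|I|,r/6)$. It is enough to show that each piece contributes at least $\Lambda^2\ell^3/48$.

This is clear if $|\eta|\geq r/2$ on the piece. Otherwise $|\eta|<r$ on the whole piece, because $\frac32\Lambda\ell\le r/2$. Then $\re\dot\eta\geq\Lambda/2$, so $|\eta(t)|\geq\frac\Lambda2|t-t_0|$, where $t_0$ minimizes $|\re\eta|$ on the piece. Integration gives the bound.
\end{proof}

\section{Counterexamples in dimension three}\label{sec:three}

In this section $x=(y,s)\in\C\times\R$, and $Q$ is given by \eqref{defQ} with $\kappa=1$ and $E(s)=s$. The cells are
\[
K_k=[2\cdot4^{-k},3\cdot4^{-k}]\subset U_k=(4^{-k},4^{1-k}),\qquad k\geq1.
\]
Both examples follow one plan. A solution starting from the origin has to enter $\{s>0\}$, so it has to cross $K_k$ for all large $k$. But inside these cells it is set into fast rotation, and $P$ turns this rotation into a backward drift. Adding coordinates on which $P=Q=Id$ extends the examples to every $n\geq3$.

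\subsection{The autonomous case}
Each cell consists of an attracting tube followed by a repelling one. A trajectory which is very close to the center of the tube needs a long time to leave it. This is the delayed loss of stability studied by Neishtadt \cite{neishtadt}. We limit the delay by placing a bend in the attracting part.

\begin{Theorem}\label{thm:auto}
There are tame operators $P$ and $Q$ on $\R^3$, with $P$ smooth and globally Lipschitz, such that \eqref{main} has no local solution for $g=h=0$ and $x_0=0$.
\end{Theorem}

\begin{proof}
Let $\chi_0\in\mathcal C_c^\infty(\C)$ be equal to $1$ on $D(0,2)$. We set
\[
P(\xi,q)=\Big((1+i)\xi,\ q+\gamma\chi_0(\xi)\big(|\xi|^2-\tfrac1{10}\big)\Big),
\]
where $\gamma\in(0,\frac1{10}]$ is so small that $P$ is $\frac12$-monotone. Let $v=\gamma/20$.

To describe the cell $K_k$, put $\ell=4^{-k}/104$ and
\[
s_j=2\cdot4^{-k}+j\ell\quad(0\le j\le4),\qquad s_5=3\cdot4^{-k}=s_4+100\ell.
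\]
Choose smooth functions $\mu:U_k\to[-2,1]$ and $b:U_k\to[0,1]$ such that
\begin{gather*}
\mu=1\text{ on }[s_0,s_3],\qquad\mu=-2\text{ on }[s_4,s_5],\\
b=1\text{ on }[s_0,s_1],\qquad b=0\text{ on }[s_2,s_5].
\end{gather*}
We apply Lemma \ref{lem:cell} (i) with a parameter $\delta=\delta_k$, non-increasing in $k$, such that
\begin{equation}\label{small}
\delta\le\frac1{300},\qquad13e^{-\ell/(13\delta)}+13(17+\|b'\|_{L^\infty(K_k)})\delta\le\frac1{10},\qquad6\delta\log10\le\frac\ell v.
\end{equation}
Adding the cells defines $Q$.

Assume that there is a solution on $[0,T]$. We may take $T\le1$ and $|y|,|s|\le\frac1{10}$. Then
\begin{equation}\label{sys1}
\dot y=-(1+i)(y+p),\qquad\dot s=-s+\gamma\big(\tfrac1{10}-|y+p|^2\big),
\end{equation}
where $p$ satisfies \eqref{rel}. In particular $|\dot s|\le1$.

If $s\le0$ on $[0,T]$, then \eqref{axis} shows that $|y|$ is non-increasing. So $y=0$, then $p=0$, and then $\dot s>0$, which is absurd. Hence $s$ takes a positive value. We fix $k$ so large that $s$ reaches $s_5$ and that $s_5\le3\gamma/100$. Let $t_5$ be the first time at which $s=s_5$. We work on $[0,t_5]$ and write $\eta=y/\delta$.

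\smallskip
\emph{Step 1: a priori bounds.} Only cells of index at least $k$ are visited, so $|Mp+c|\le4\delta$. If $|y|>12\delta$, then $|p|=1$ and $\lambda>8\delta$, and
\[
\tfrac12\tfrac d{dt}|y|^2\le-\langle y,(1+i)p\rangle\le-\lambda+4\sqrt2\delta<0.
\]
Thus $|\eta|\le12$ and $|y|\le\frac1{25}$. At almost all times such that $s\in K_k$, the second equation of \eqref{sys1} then gives
\begin{equation}\label{speeds}
\dot s\le2v,\qquad\dot s\geq v\ \text{ if }|p|\le\tfrac1{10},\qquad\dot s<0\ \text{ if }|p|\geq\tfrac1{\sqrt5}.
\end{equation}

\smallskip
\emph{Step 2: the bend is crossed only once.} Let $t$ be a time at which $s\in[s_1,s_2]$. Since $|\dot s|\le1$, we have $t\geq\ell$ and $s\in[s_0,s_3]$ on $[t-\ell,t]$. On this time interval, $\tilde\eta=\eta-b(s)$ satisfies $|\tilde\eta|\le13$ and $\tilde\eta=(1+\lambda/\delta+i)p$. By \eqref{core}, $|p|\geq|\tilde\eta|/13$. Therefore
\[
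\langle\tilde\eta,(1+i)p\rangle=(2+\lambda/\delta)|p|^2\geq|\tilde\eta||p|\geq|\tilde\eta|^2/13.
\]
From \eqref{sys1} we deduce
\[
\frac d{dt}|\tilde\eta|\le-\frac{|\tilde\eta|}{13\delta}+17+\|b'\|_{L^\infty(K_k)}.
\]
By \eqref{small}, $|\tilde\eta(t)|\le\frac1{10}$. So $\lambda=0$, $|p|\le\frac1{10}$ and $\dot s\geq v$ at almost all times such that $s\in[s_1,s_2]$. It follows that $s$ crosses $[s_1,s_2]$ during a single interval $[t_1,t_2]$, that $t_2-t_1\le\ell/v$, and that $s\geq s_2$ on $[t_2,t_5]$.

\smallskip
\emph{Step 3: a lower bound on $\eta$.} On $[t_1,t_2]$ we have $(1+i)p=\eta-b$. Hence
\[
\frac d{dt}\left(e^{(1/\delta+1+i)(t-t_1)}\eta\right)=e^{(1/\delta+1+i)(t-t_1)}\,\frac{b(s)}\delta.
\]
The right side has non-negative real part because $t-t_1\le1$. Step 2 gives $\re\eta(t_1)\geq\frac9{10}$. We conclude that $|\eta(t_2)|\geq\frac1{10}e^{-2\ell/(v\delta)}$.

On $[t_2,t_5]$ we have $b=0$. So $|p|\le|\eta|$ and $|\dot\eta|\le2|\eta|/\delta$. Let $t_4$ be the last time before $t_5$ at which $s=s_4$. We claim that
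\begin{equation}\label{lower}
|\eta(t_4)|\geq\tfrac1{10}e^{-6\ell/(v\delta)}.
\end{equation}
We may assume $|\eta(t_4)|<\frac1{10}$. Let $t'\geq t_2$ be the smallest time such that $|\eta|<\frac1{10}$ on $(t',t_4]$. On this interval $\dot s\geq v$ by \eqref{speeds}, so $t_4-t'\le2\ell/v$. Moreover, either $t'=t_2$ or $|\eta(t')|=\frac1{10}$. In both cases, the bound on $|\dot\eta|$ gives \eqref{lower}.

\smallskip
\emph{Step 4: the repelling part cannot be crossed.} On $[t_4,t_5]$ we have $M=\delta(1-2i)$. Note that $\frac{1+i}{1-2i}=\frac{-1+3i}5$. As long as $|\eta|<2$, we have $\lambda=0$ and
\[
\frac d{dt}|\eta|=\left(\frac1{5\delta}-1\right)|\eta|\geq\frac{|\eta|}{6\delta}.
\]
By \eqref{lower} and \eqref{small}, $|\eta|\geq1$ at all times of $[t_4,t_5]$ later than $t_4+37\ell/v$. At those times $|p|\geq1/\sqrt5$, so $\dot s<0$. At earlier times $\dot s\le2v$. We obtain $100\ell=s(t_5)-s(t_4)\le74\ell$, a contradiction.
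\end{proof}

\begin{Rem}
In the form \eqref{DS}, this example has $f=0$, and both $A$ and $B$ are single-valued Lipschitz maps. It also shows that Proposition \ref{prop:power} is false in $\R^3$, since the rest of the proof of Theorem \ref{thm:plane} does not depend on the dimension.
\end{Rem}

\subsection{The case in which $P$ is a gradient}
The previous instability comes from the skew part of $P$. When $P$ is a gradient, we produce the rotation by resonance with the forcing term.

\begin{Theorem}\label{thm:forced}
There are a tame operator $Q$ on $\R^3$, a smooth function $\phi$ with $\frac12Id\le\nabla^2\phi\le2Id$, and a function $f$ which is H\"older continuous of every order less than one, with the following property. For $P=\nabla\phi$ and $x_0=0$, problem \eqref{main} has no local solution, whether $(g,h)=(f,0)$ or $(g,h)=(0,f)$. Moreover, $\phi-\frac12|\cdot|^2$ can be taken compactly supported and arbitrarily small in $\mathcal C^\infty$.
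\end{Theorem}

\begin{proof}
Let $a=10^{-5}$ and $\eps=10^{-4}$. Let $\chi_0\in\mathcal C_c^\infty(\C\times\R)$ be equal to $1$ on $D(0,4)$. For $\gamma\in(0,\frac1{10}]$ small, we set
\[
\phi(\xi,q)=\tfrac12(|\xi|^2+q^2)+\gamma\chi_0(\xi,q)\,q\,(|\xi|^2-a).
\]
On $K_k$ we apply Lemma \ref{lem:cell} (ii) with $\mu(s)=1+2\gamma s$ and $b=0$. We require that
\[
\delta_{k+1}\le\delta_k/2,\qquad\delta_k\le2^{-k^2},\qquad\sum_k4^k\delta_k\le\eps.
\]
This defines $Q$. The forcing term is $f=(F,0)$, where
\[
F(t)=\sum_{k\geq1}4^k\delta_ke^{it/\delta_k}.
\]
We have $|F|\le\eps$. For $\alpha<1$, the function $F$ is $\alpha$-H\"older because $\sum4^k\delta_k^{1-\alpha}<\infty$.

Assume that there is a solution on $[0,T]$, with $T$ so small that $|y|,|s|\le\eps$. Then
\begin{equation}\label{sys2}
\dot y=-\mu(s)(y+p)+\sigma F,\qquad\dot s=-s+\gamma(a-|\xi|^2).
\end{equation}
Here $(\sigma,\xi)=(1,y+p)$ if $(g,h)=(f,0)$, and $(\sigma,\xi)=(\mu(s),y+p-F)$ if $(g,h)=(0,f)$. In both cases $|\mu-1|,|\sigma-1|\le\eps$ and $|\dot s|,|\dot\sigma|\le1$.

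If $s\le0$ on $[0,T]$, then \eqref{axis} gives $\frac12\frac d{dt}|y|^2\le(\sigma\eps-\mu)|y|\le0$. So $y=0$, $p=\sigma F/\mu$ and $|\xi|^2\le4\eps^2<a$. This forces $\dot s>0$, which is absurd. Hence, for some $k\geq2$, there is a time interval $I$ during which $s$ stays in $K_k$ and goes from its left end to its right end. Since $|\dot s|\le1$, we have $|I|\geq4^{-k}$.

Write $\delta=\delta_k$. We remove the non-resonant part of $F$ by means of
\[
R(t)=\sum_{j\neq k}\frac{4^j\delta_je^{it/\delta_j}}{i(1/\delta_j-1/\delta)}.
\]
For $j\neq k$ we have $|1/\delta_j-1/\delta|\geq\frac12\max(1/\delta_j,1/\delta)$. So $R$ is of class $\mathcal C^1$, and
\[
|R|\le2\eps\delta,\qquad\dot R=\frac i\delta R+F-4^k\delta e^{it/\delta}.
\]
On $I$, define $\eta=e^{-it/\delta}(y-\sigma R)/\delta$. Then $|\eta|$ and $|y|/\delta$ differ by at most $4\eps$. Also $\delta\le|M|\le2\delta$ on $K_k$.

When $|\eta|<\frac12$, we have $|y|\le\delta$, and \eqref{core} gives $y=(4\delta^2+i\delta\mu)p$. This can be written $-\mu p=\frac i\delta y-4i\delta p$. Inserting it in \eqref{sys2}, we find
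\[
\dot\eta=\sigma4^k-e^{-it/\delta}\left(4ip+\frac{\mu y}\delta+\frac{\dot\sigma R}\delta\right).
\]
Thus $|\dot\eta-4^k|\le\eps4^k+7\le4^k/2$ almost everywhere on $\{|\eta|<\frac12\}$. Lemma \ref{lem:res} with $\Lambda=4^k$ and $r=\frac12$ shows that the quadratic mean of $\min(|\eta|,\frac12)$ on $I$ is at least $1/\sqrt{6912}\geq1/84$. By \eqref{core},
\[
|\xi|\geq|p|-2\eps\geq\tfrac12\min(|\eta|,\tfrac12)-4\eps.
\]
The quadratic mean of $\xi$ on $I$ is therefore at least $\frac1{168}-4\eps\geq\frac1{200}>\sqrt a$. Integrating the second equation of \eqref{sys2}, we reach the contradiction
\[
4^{-k}=\int_I\dot s\le\gamma\int_I(a-|\xi|^2)<0.\qedhere
\]
\end{proof}

\section{Monotone flows for non-Euclidean norms}\label{sec:norms}

We now ask that $P$ be a gradient and that there be no forcing term. We use two more coordinates. The first one, $z$, is a clock through which $Q$ drives the resonance. The second one, $w$, records whether rotation has occurred. Rotation takes place only when $s>0$, and $s$ can increase only when little rotation has been recorded. These two rules are incompatible on a sequence of time windows accumulating at $0$. The logical pattern is that of Yablo's paradox \cite{yablo}.

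\subsection{Potentials of revolution}
We consider functions $\phi(\xi,q)=\Phi(|\xi|,q)$ on $\R^{n-1}\times\R$. Writing $\rho=|\xi|$, we have, wherever $\partial_\rho\Phi>0$,
\begin{equation}\label{defH}
\nabla\phi(\xi,q)=\frac{\partial_\rho\Phi}\rho\,\big(\xi,H(\rho,q)\big),\qquad H=\frac{\rho\,\partial_q\Phi}{\partial_\rho\Phi}.
\end{equation}

\begin{Prop}\label{prop:rev}
Let $n\geq5$ and let $\phi$ be a convex $\mathcal C^1$ function of this form. Assume that $\Phi$ is smooth near a point $(1,q_0)$ at which $\partial_\rho\Phi>0$ and $\partial_\rho H\neq0$. Then there is a tame operator $Q$ such that \eqref{main} has no local solution for $P=\nabla\phi$, $g=h=0$ and $x_0=0$.
\end{Prop}

\begin{proof}
\emph{Step 1: the operator.} Choose $\kappa\le\frac1{40}$ such that $\Phi$ is smooth, $\partial_\rho\Phi>0$ and $\partial_\rho H\neq0$ near the box
\[
\mathcal B=\{|\rho-1|\le2\kappa,\ |q-q_0|\le2\kappa\}.
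\]
Let $\bar w$ solve
\[
\dot{\bar w}=-H(e^{-t},q_0+\bar w),\qquad\bar w(0)=0,
\]
on an interval $[0,T_1]$ on which $(e^{-t},q_0+\bar w)\in\mathcal B$. Let $\vartheta(z)=-\log(1-z)$, and fix $j_0\geq2$ with $\vartheta(8^{1-j_0})\le T_1$.

We write $x=(y,\zeta)$ with $\zeta=(s,z,x',w)\in\R\times\R\times\R^{n-5}\times\R$. For $j\geq j_0$, $l\in\{0,1,2\}$ and $k\geq1$, define
\begin{align*}
Z_{j,l}&=8^{-j}[2+2l,3+2l],&Z_{j,l}'&=8^{-j}\big(\tfrac32+2l,\tfrac72+2l\big),\\
S_k&=4^{-k}[1,8],&S_k'&=4^{-k}\big(\tfrac34,12\big).
\end{align*}
The intervals $Z_{j,l}'$ are pairwise disjoint. So are the intervals $S_k'$ when $k$ has a fixed parity. In the $(s,z)$ plane, we take as cells the rectangles
\[
S_k\times Z_{j,l}\subset S_k'\times Z_{j,l}',\qquad l\in\{0,1\},\quad k\equiv l\pmod 2.
\]
On each of them we apply Lemma \ref{lem:cell} (ii) with $\mu=1$, $b=i/2$, the phase $\vartheta(z)$ and a parameter $\delta\le8^{-j}$. We add these triples and regard the sum as a function of $\zeta$.

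Next, consider the open set
\[
\mathcal O=\bigcup_{j\geq j_0}\big\{(z,w):z\text{ is interior to }Z_{j,2},\ |w-\bar w(\vartheta(z))|<z^4\big\},
\]
and let $\theta=\frac12\dist(\cdot,\R^2\setminus\mathcal O)$. The map
\[
E(s,z,x',w)=(s-\theta(z,w),\ z-1,\ x',\ q_0+w)
\]
is Lipschitz and $\frac12$-monotone. We define $Q$ by \eqref{defQ}.

\smallskip
\emph{Step 2: the equations.} Assume that there is a local solution. The associated selection of $Q$ is $(\xi,q)$, with $\xi=(y+p,s-\theta,z-1,x')$ and $q=q_0+w$. For small times $(\rho,q)\in\mathcal B$, so the factor $\partial_\rho\Phi/\rho$ in \eqref{defH} stays between two positive constants. We remove it by a bi-Lipschitz change of time. On some interval $[0,T]\subset[0,T_1]$ we then have $x'=0$ and
\begin{equation}\label{sys3}
\dot y=-y-p,\qquad\dot s=-s+\theta(z,w),\qquad\dot z=1-z,\qquad\dot w=-H(\rho,q_0+w).
\end{equation}
Hence $z=1-e^{-t}$, $\vartheta(z)=t$, and
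\[
\rho^2=e^{-2t}+|y+p|^2+(s-\theta)^2.
\]
For some bounded function $\beta$, we can write
\[
\frac d{dt}(w-\bar w)=\beta(t)(w-\bar w)-\big[H(\rho,q)-H(e^{-t},q)\big].
\]
The bracket has a constant sign. Its modulus is at least a positive constant times $\rho-e^{-t}$, and $\rho-e^{-t}\geq\frac13|y+p|^2$. Solving this linear equation, we obtain
\begin{equation}\label{record}
|w(t)-\bar w(t)|\geq C^{-1}\int_0^t|y+p|^2.
\end{equation}

\smallskip
\emph{Step 3: $s$ is positive on $(0,T]$.} Since $\theta\geq0$, the function $e^ts$ is non-decreasing. If $s(t_0)=0$ for some $t_0>0$, then $s=\theta=0$ on $[0,t_0]$. There \eqref{axis} applies, so $y=0$ and $p=0$. It follows that $\rho=e^{-t}$ and $w=\bar w$ on $[0,t_0]$. But then $\theta>0$ whenever $z$ is interior to some $Z_{j,2}$, a contradiction.

\smallskip
\emph{Step 4: $s$ vanishes near $t=0$.} Let $j$ be large, and let $s_*>0$ be the value of $s$ when $z=2\cdot8^{-j}$. While $z\in8^{-j}[2,5]$ we have $\theta=0$, so $s\in[s_*/2,s_*]$. Choose $k$ such that $s_*\in4^{-k}[2,8]$, and let $l\in\{0,1\}$ have the parity of $k$. During the time interval $I$ on which $z\in Z_{j,l}$, the point $(s,z)$ stays in the cell $S_k\times Z_{j,l}$. Moreover $|I|\geq8^{-j}$.

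On $I$ we have $M=4\delta^2+i\delta$ and $c=\frac i2\delta^2e^{it/\delta}$. Let
\[
\eta=e^{-it/\delta}\,\frac{y-c}\delta=e^{-it/\delta}\,\frac y\delta-\frac{i\delta}2.
\]
When $|\eta|<\kappa$, relation \eqref{core} gives $|p|\le|\eta|$ and $-p=\frac i\delta(y-c)-4i\delta p$. From \eqref{sys3} we then get
\[
\dot\eta=\frac12-4ie^{-it/\delta}p-\eta-\frac{i\delta}2,\qquad\text{so}\qquad\Big|\dot\eta-\frac12\Big|\le5\kappa+\frac\delta2\le\frac14.
\]
For large $j$, Lemma \ref{lem:res} yields $\int_I\min(|\eta|,\kappa)^2\geq8^{-3j}/192$. On the other hand $y+p=c+(1+M+\lambda)p$, so that
\[
|y+p|\geq|p|-|c|\geq\tfrac12\min(|\eta|,\kappa)-8^{-2j}.
\]
Thus $\int_I|y+p|^2\geq C^{-1}8^{-3j}$, with $C$ independent of $j$. By \eqref{record}, for all large $j$ we have $|w-\bar w|>z^4$ at the times when $z\in Z_{j,2}$. Therefore $\theta=0$ along the solution near $t=0$, and so $s=0$ near $t=0$. This contradicts Step 3.
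\end{proof}

\begin{Rem}
For $\Phi=(\rho^r+|q|^r)/r$ with $1<r<\infty$, one finds $H=\rho^{2-r}|q|^{r-2}q$. The proposition applies for every $r\neq2$.
\end{Rem}

\subsection{A converse to K\=omura's theorem}
By a regular norm of revolution we mean a norm $\|\cdot\|$ on $\R^n$ with two properties. It is invariant under the orthogonal group of the first $n-1$ coordinates. Away from the origin, its square is smooth and has a positive definite Hessian. The duality map $J=\nabla\frac12\|\cdot\|^2$ is then Lipschitz and strongly monotone. For instance, one can take $\|x\|^2=|x|^2+\eps x_n^4/|x|^2$ with $\eps$ small.

\begin{Theorem}\label{thm:norm}
Let $n\geq5$ and let $J$ be the duality map of a regular norm of revolution on $\R^n$. The problem
\[
J(\dot x)+Q(x)\ni0,\qquad x(0)=0,
\]
has a local solution for every tame operator $Q$ if and only if the norm comes from a scalar product.
\end{Theorem}

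\begin{proof}
If the norm comes from a scalar product, then $J^{-1}Q$ is maximal monotone for that scalar product, and K\=omura's theorem \cite[Th\'eor\`eme 3.1]{brezis} gives a solution.

Conversely, let $\phi$ be the Legendre transform of $\frac12\|\cdot\|^2$. Then $\nabla\phi=J^{-1}$ is odd, so the problem is \eqref{main} with $P=\nabla\phi$ and $g=h=0$. The function $\phi$ is strictly convex, smooth away from the origin, homogeneous of degree two, and of the form $\Phi(|\xi|,q)$. In particular $\partial_\rho\Phi>0$ for $\rho>0$, and $H$ is smooth there and positively homogeneous of degree one.

Assume that solutions always exist. By Proposition \ref{prop:rev} and homogeneity, $\partial_\rho H=0$ on $\{\rho>0\}$. So $H$ is a smooth, positively homogeneous function of $q$ alone, that is, $H=\beta q$ for a constant $\beta$. Together with Euler's identity $\rho\,\partial_\rho\Phi+q\,\partial_q\Phi=2\Phi$, this gives
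\[
(\rho^2+\beta q^2)\,\partial_\rho\Phi=2\rho\,\Phi,\qquad(\rho^2+\beta q^2)\,\partial_q\Phi=2\beta q\,\Phi.
\]
Hence $\rho^2+\beta q^2$ is positive on $\{\rho>0\}$ and $\Phi/(\rho^2+\beta q^2)$ is constant. Thus $\phi$ is a quadratic form, and so is $\|\cdot\|^2$.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}

For everywhere defined operators $P$ and $Q$, monotonicity alone guarantees local existence exactly in dimensions one and two. The threshold is the same for autonomous equations, by Theorems \ref{thm:plane} and \ref{thm:auto}. It is also the same when $P$ is a gradient and the forcing term is continuous, by Theorems \ref{thm:plane} and \ref{thm:forced}.

We have not determined the threshold when the two restrictions are imposed together. For autonomous equations in which $P$ is a gradient, we prove existence for $n\le2$ and non-existence for $n\geq5$. Dimensions three and four remain open. We also do not know whether the rotational symmetry can be removed from Theorem \ref{thm:norm}.

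Finally, Theorem \ref{thm:plane} uses that $Q$ is bounded near the initial point. Treating points on the boundary of $\dom Q$, which correspond to active state constraints, would require a version of Proposition \ref{prop:power} for unbounded operators.

\end{document}
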